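\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\maxlin}{\textsf{MAX-2-LIN($k$)}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}
\newcommand{\Round}{\textnormal{\textsc{Round}}}
\newcommand{\Assign}{\textnormal{\textsc{Assign}}}

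\title{Hermitian Laplacians and correlated sampling:\\ the Max-2-Lin problem in nearly-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of $m$ equations $x_u-x_v\equiv c \pmod k$ in which a $(1-\eps)$-fraction of the equations can be satisfied. We give an $\Otil(m)$-time algorithm\footnote{The notation $\Otil(\cdot)$ hides factors polynomial in $\log m$, $\log k$ and the bit length of the weights. It hides no power of $k$ or of $1/\eps$.} that satisfies, in expectation, at least a $(1-O(\sqrt{\eps\log k}))$-fraction and at least an $\Omega(k^{-O(\eps)})$-fraction of them. Under the Unique Games Conjecture, both bounds are the best possible in polynomial time up to the hidden constants. They were previously obtained from semidefinite programs of size polynomial in $k$, whereas our running time is polynomial in $\log k$. The result holds over every finite abelian group.

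The algorithm rests on a Cheeger inequality for $O(\log k)$ Hermitian Laplacians, which loses a factor of $\sqrt{\log k}$ in place of the factor $k$ in the inequality of Li, Sun and Zanetti. To make its rounding efficient, we give a polynomial-time correlated sampling procedure for product distributions whose error is governed by the Hellinger distance.
\end{abstract}

\section{Introduction}

An instance of \maxlin\ consists of $n$ variables and $m$ weighted equations of the form
\[
x_u-x_v\equiv c \pmod k .
\]
The \emph{value} of an assignment is the fraction of the total weight that it satisfies, and we write $1-\eps$ for the optimum value. The problem generalises \textsf{MAX-CUT}, and its approximability in polynomial time is well understood. Charikar, Makarychev and Makarychev~\cite{CMM06} used a semidefinite program (SDP) to find assignments of value $1-O(\sqrt{\eps\log k})$, and of value roughly $k^{-\eps/(2-\eps)}$. Under the Unique Games Conjecture, a proof of which was recently announced~\cite{Ope26}, it is \textsf{NP}-hard to beat $1-\Omega(\sqrt{\eps\log k})$ when $\eps\log k\le1$, and to beat $k^{-\Omega(\eps)}$ when $\eps\log k$ is larger~\cite{KKMO07,MOO10}.

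Less is known about the time that these guarantees require. The SDP has a vector for every pair of a variable and a value. Steurer~\cite{Ste10}, building on Arora and Kale~\cite{AK07}, solved such programs in time nearly linear in $m$, but the cost grows polynomially with $k$ and with the inverse of the additive error, which here has to be of order $\eps$. Li, Sun and Zanetti~\cite{LSZ18} replaced the SDP by a single $n\times n$ Hermitian Laplacian, and obtained value $1-O(k)\sqrt\eps$ in $\Otil(kn^2)$ time. The input, however, has only $\Otil(m)$ bits. We show that the optimal guarantees can be reached in time nearly linear in this size, for all $k$ and $\eps$.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomised algorithm with the following property. Given an instance of \maxlin\ with $m$ equations and optimum $1-\eps$, the algorithm runs in expected time $\Otil(m)$ and returns an assignment of expected value at least
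\[
\max\left\{1-C\sqrt{\eps\log k},\ \ C^{-1}k^{-C\eps}\right\}.
\]
It does not need to know $\eps$. The same holds for equations $x_u-x_v=c$ over any abelian group of order $k$ that is given as a product of cyclic groups.
\end{theorem}

By Markov's inequality, the best of $O(\log m)$ runs attains the first bound with high probability, with $2C$ in place of $C$. To our knowledge, no earlier algorithm attains that bound in time $m\cdot k^{o(1)}\operatorname{polylog} m$, even for $\eps=\Theta(1/\log k)$.

Our starting point is the Hermitian Laplacian of~\cite{LSZ18}. We use $O(\log k)$ such matrices, one for each of a short list of characters of the group, and we let the vertex weights vary before taking the smallest eigenvalue. The resulting quantity $\sigma$ satisfies the Cheeger inequality
\[
\sigma/4\le\eps\le O\big(\sqrt{\sigma\log k}\big),
\]
see Theorem~\ref{thm:cheeger}. This answers the question in~\cite[Section~7]{LSZ18} of whether other Laplacians give a better dependence on $k$.

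The main difficulty is the rounding. Treating the characters one at a time costs $\sqrt\eps$ for each, and hence $\sqrt\eps\log k$ in total. To obtain $\sqrt{\eps\log k}$ they have to be rounded jointly, and the known ways of doing so take time exponential in the number of characters, that is, polynomial in $k$. We remove this cost with the following theorem, which may be of independent interest. Square roots of distributions are taken entrywise.

\begin{theorem}\label{thm:sample}
Let $\Omega_1,\dots,\Omega_d$ be sets of size at most $N$. There is an algorithm \Sample\ that takes a random seed and a list $P=(P_1,\dots,P_d)$ of distributions on these sets, runs in expected time polynomial in $d$ and $N$, and returns a sample from $P_1\otimes\dots\otimes P_d$. For any two lists $P$ and $Q$, run with the same seed,
\[
\PP\big[\Sample(P)\ne\Sample(Q)\big]\le 10\Big(\sum_{j=1}^d\big\|\sqrt{P_j}-\sqrt{Q_j}\big\|^2\Big)^{1/2}.
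\]
\end{theorem}

Here a \emph{seed} is a countable table of independent random numbers. An entry is generated when it is first read and is then kept in a hash table, so many calls can share one seed at no extra cost.

\paragraph{Other related work.}
The algorithm of~\cite{LSZ18} extends Trevisan's spectral algorithm for \textsf{MAX-CUT}~\cite{Tre12}. Related Cheeger inequalities appear in~\cite{LLPP15}, and complex SDPs were applied to $k=3$ in~\cite{GW04}. Optimising an eigenvalue over weights is a familiar device, see for example~\cite{DP93,KLT22}. Guarantees that depend on $n$, such as $1-O(\eps\log n)$~\cite{GT06}, are incomparable with ours. Peng and Yoshida~\cite{PY22} gave sublinear-time algorithms for distinguishing high from low optimum on expanders.

Without the bound on the running time, Theorem~\ref{thm:sample} follows from classical correlated sampling~\cite{KT02,Hol09}. Its use with the Hellinger distance to save a square root is due to Raz~\cite{Raz08}, and was developed by Barak et al.~\cite{BHH08} for repeated unique games and by Kindler et al.~\cite{KORW08} for ``spherical cubes''. Our rounding follows these works, and Lemma~\ref{lem:round} is a polynomial-time version of the rounding scheme of~\cite{KORW08}. Hopkins et al.~\cite{HIK24} note that the known constructions of this kind take exponential time, and ask for efficient ones.

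\section{Hermitian matrices for the characters of a group}\label{sec:prelim}

Let $\Gamma$ be an abelian group of order $k\ge2$, and let $V$ be the set of variables. An equation $e$ reads $x_u-x_v=c_e$ with $u\ne v$, and has weight $b_e>0$. We always write $u,v$ for the two variables of the equation under discussion. The weights are scaled so that $\sum_eb_e=1$, and $b_{\min}$ is the smallest one. Every variable occurs in an equation, so $n\le2m$. As in~\cite{LSZ18}, operations on real numbers have unit cost.

Let $\T=\R/\Z$ and $\omega(t)=\exp(2\pi\mathrm{i}t)$. A \emph{character} is a homomorphism $\chi:\Gamma\to\T$. Given $\chi$ and weights $w_e\ge0$, the Hermitian Laplacian $L_{\chi,w}\in\C^{V\times V}$ is defined by
\[
z^*L_{\chi,w}z=\sum_ew_e\,\big|z_u-\omega(\chi(c_e))z_v\big|^2 .
\]
It is diagonally dominant. The matrix studied in~\cite{LSZ18} is the case $\Gamma=\Z_k$, $\chi(a)=a/k$.

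\begin{definition}
An \emph{embedding} $z$ assigns a complex unit vector $z_v\in\C^N$ to each $v\in V$. With respect to $\chi$, the \emph{cost} of an equation $e$ is
\[
\Delta_e=\big\|z_u-\omega(\chi(c_e))z_v\big\|^2\in[0,4].
\]
We write $\sigma(\chi,w)$ for the minimum of $\sum_ew_e\Delta_e$ over all embeddings.
\end{definition}

If $Z$ is the matrix with rows $z_v$, then $\sum_ew_e\Delta_e=\tr(Z^*L_{\chi,w}Z)$. We will also use that non-zero vectors $x,y$ satisfy
\begin{equation}\label{eq:normalise}
\|x-y\|^2=(\|x\|-\|y\|)^2+\|x\|\|y\|\cdot\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|^2 .
\end{equation}
The next lemma bounds $\sigma(\chi,w)$ and interprets it as a smallest eigenvalue under the best vertex weights.

\begin{lemma}\label{lem:easy}
If an assignment violates exactly the set $U$ of equations, then $\sigma(\chi,w)\le4\sum_{e\in U}w_e$. Moreover, $\sigma(\chi,w)$ is the largest $\lambda$ such that $\lambda\diag(\rho)\preceq L_{\chi,w}$ for some probability vector $\rho$ on $V$.
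\end{lemma}
\begin{proof}
For an assignment $\psi$, the embedding $z_v=\omega(\chi(\psi(v)))$ gives cost $0$ to every satisfied equation. This proves the first claim. By~\eqref{eq:normalise}, $\sigma(\chi,w)$ is the minimum of $\tr(L_{\chi,w}X)$ over $X\succeq0$ with $X_{vv}\ge1$ for all $v$. This program is strictly feasible, and its dual maximises $\sum_vy_v$ over $y\ge0$ with $\diag(y)\preceq L_{\chi,w}$.
\end{proof}

We now choose the characters. They will identify $\Gamma$ with the solution set of a banded linear system with small coefficients.

\begin{lemma}\label{lem:group}
In time polynomial in $\log k$ one can find characters $\chi_1,\dots,\chi_d$, with $\log_2k\le d\le2\log_2k$, and a non-singular matrix $M\in\Z^{d\times d}$ such that:
\begin{enumerate}
\item $\bchi=(\chi_1,\dots,\chi_d)$ is an isomorphism from $\Gamma$ onto $\{\theta\in\T^d:M\theta=0\}=M^{-1}\Z^d/\Z^d$, and $\bchi$ and its inverse are computable in time polynomial in $\log k$;
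\item for every $\delta\in\R^d$ and $B\subseteq\{1,\dots,d\}$, if $B^+$ is the set of indices within distance $2$ of $B$, then
\begin{equation}\label{eq:band}
\sum_{i\in B}(M\delta)_i^2\le12\sum_{j\in B^+}\delta_j^2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For a product of cyclic groups we concatenate the characters and take $M$ block diagonal, so assume $\Gamma=\Z_k$. Let $\ell=\lfloor\log_2k\rfloor$ and $q_i=\lfloor k/2^{\ell-i}\rfloor$. Then $q_0=1$, $q_\ell=k$, and $q_i=2q_{i-1}+r_i$ with $r_i\in\{0,1\}$. Put $d=2\ell$, and name the coordinates $\beta_0,\alpha_0,\dots,\beta_{\ell-1},\alpha_{\ell-1}$ in this order. The rows of $M$ are the linear forms
\[
\begin{array}{lll}
\text{row }1: & \alpha_0-\beta_0, &\\
\text{row }2i: & \alpha_i-2\alpha_{i-1}-r_i\beta_{i-1} & (1\le i\le\ell),\\
\text{row }2i+1: & \beta_i-\beta_{i-1} & (1\le i<\ell),
\end{array}
\]
where $\alpha_\ell$ is read as $0$. Over $\R$ and over $\T$, these forms all vanish exactly when $\beta_i=\beta_0$ and $\alpha_i=q_i\beta_0$ for all $i<\ell$, and $k\beta_0=0$. Hence $M$ is non-singular, and the first claim holds with the characters $a\mapsto a/k$ for $\beta_i$ and $a\mapsto q_ia/k$ for $\alpha_i$.

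We have $M_{ij}=0$ for $|i-j|>2$. The absolute values in each row sum to at most $4$, and those in each column to at most $3$. By Cauchy--Schwarz $(M\delta)_i^2\le4\sum_j|M_{ij}|\delta_j^2$, and summing over $i\in B$ gives~\eqref{eq:band}.
\end{proof}

These characters and the matrix $M$ are fixed from now on. Given embeddings $z^1,\dots,z^d$, we write $\Delta_{e,j}$ for the cost of $e$ in $z^j$ with respect to $\chi_j$.

\section{A Cheeger inequality for $O(\log k)$ Laplacians}\label{sec:cheeger}

In this section we turn embeddings into an assignment. We use Theorem~\ref{thm:sample}, whose proof is given in Section~\ref{sec:sample}.

\begin{theorem}\label{thm:cheeger}
Let $\sigma=\max_{j\le d}\sigma(\chi_j,b)$, and let the optimum be $1-\eps$. Then
\[
\frac{\sigma}{4}\le\eps\le101\sqrt{\sigma\log_2k}.
\]
Moreover, given embeddings $z^1,\dots,z^d$ of dimension at most $N$, one can compute in expected time $n\cdot\operatorname{poly}(N,\log k)$ a random assignment that violates each equation $e$ with probability at most $71\big(\sum_j\Delta_{e,j}\big)^{1/2}$.
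\end{theorem}

We first need a way of rounding real vectors to integer vectors that is stable in the Euclidean norm. The squared cosine weights below come from~\cite{KORW08}.

\begin{lemma}\label{lem:round}
There is an algorithm \Round\ that takes a seed and $\xi\in\R^d$, runs in expected time polynomial in $d$, and returns a vector in $\Z^d$ within $\ell_\infty$-distance $1$ of $\xi$. For all $\xi,\xi'\in\R^d$ and $\kappa\in\Z^d$, with a common seed,
\[
\PP\big[\Round(\xi)-\Round(\xi')\ne\kappa\big]\le35\,\|\xi-\xi'-\kappa\| .
\]
\end{lemma}
\begin{proof}
Let $P_j(y)=\cos^2(\pi(\xi_j-y))$ for $y\in\{0,1/2\}$, which is a probability distribution. Draw $(y_1,\dots,y_d)=\Sample(P)$ and return the vector with entries $\lfloor\xi_j-y_j+1/2\rfloor$. Since $P$ depends only on $\xi$ modulo $\Z^d$, we have $\Round(\xi'+\kappa)=\Round(\xi')+\kappa$. We may therefore assume $\kappa=0$. Put $\zeta=\xi-\xi'$ and assume $\|\zeta\|\le1/35$, as otherwise there is nothing to prove.

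If $Q$ is the list defined by $\xi'$, then
\[
\big\|\sqrt{P_j}-\sqrt{Q_j}\big\|^2\le(\cos\pi\xi_j-\cos\pi\xi'_j)^2+(\sin\pi\xi_j-\sin\pi\xi'_j)^2\le\pi^2\zeta_j^2 .
\]
So the two runs draw different vectors $y$ with probability at most $10\pi\|\zeta\|$. Suppose they draw the same $y$ but their outputs differ in coordinate $j$. Then $\xi_j-y_j$ is within $|\zeta_j|$ of $\Z+1/2$, so $P_j(y_j)\le\pi^2\zeta_j^2$. As $y_j$ has distribution $P_j$ on two points, this has probability at most $2\pi^2\zeta_j^2$. The total is at most $10\pi\|\zeta\|+2\pi^2\|\zeta\|^2\le35\|\zeta\|$.
\end{proof}

Our rounding procedure is Algorithm~\ref{alg:assign}. It reads off one phase from each embedding, and then moves the vector of phases to a point of $\bchi(\Gamma)$. The block length $s$ equals $d$ in this section; shorter blocks are used in Section~\ref{sec:large}. A subscript $B$ denotes restriction to the coordinates in $B$.

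\begin{algorithm}[ht]
\caption{$\Assign(z^1,\dots,z^d;s)$}\label{alg:assign}
\begin{algorithmic}[1]
\State Split $\{1,\dots,d\}$ into consecutive blocks of length $s$, the last one possibly shorter.
\State Give each block two seeds, one for each stage. All seeds are independent.
\For{$v\in V$}
\State Let $P^v_j(t)=|z^j_v(t)|^2$, a distribution on the coordinates $t$ of $z^j_v$.
\State \emph{Stage 1.} For each block $B$, let $(t_j)_{j\in B}=\Sample\big((P^v_j)_{j\in B}\big)$.
\State Define $\theta(v)\in[0,1)^d$ by $z^j_v(t_j)=|z^j_v(t_j)|\cdot\omega(\theta_j(v))$.
\State \emph{Stage 2.} For each block $B$, let $\nu(v)_B=\Round\big((M\theta(v))_B\big)$.
\State Set $\phi(v)=\bchi^{-1}\big(M^{-1}\nu(v)\bmod\Z^d\big)$.
\EndFor
\State \Return $\phi$
\end{algorithmic}
\end{algorithm}

Fix an equation $e$, and define $\delta\in[-1/2,1/2)^d$ by
\[
\delta_j\equiv\theta_j(u)-\theta_j(v)-\chi_j(c_e)\pmod1 .
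\]
The next two lemmas analyse the two stages.

\begin{lemma}\label{lem:stage1}
Let $\mathcal A_B$ be the event that $u$ and $v$ draw the same indices $(t_j)_{j\in B}$. Then
\[
\PP[\text{not }\mathcal A_B]\le10\Big(\sum_{j\in B}\Delta_{e,j}\Big)^{1/2},
\qquad
\E\big[\mathbf 1_{\mathcal A_B}\|\delta_B\|^2\big]\le\frac14\sum_{j\in B}\Delta_{e,j}.
\]
\end{lemma}
\begin{proof}
The triangle inequality in each coordinate gives $\|\sqrt{P^u_j}-\sqrt{P^v_j}\|^2\le\Delta_{e,j}$. The first bound thus follows from Theorem~\ref{thm:sample}.

Suppose non-zero $x,y\in\C$ form an angle $2\pi\vartheta$ with $0\le\vartheta\le1/2$. Then $|x-y|\ge2\vartheta|x|$. Indeed, $|x-y|\ge|x|\sin2\pi\vartheta\ge4\vartheta|x|$ if $\vartheta\le1/4$, and $|x-y|\ge|x|$ otherwise. Hence, with $t_j$ the index drawn by $u$,
\[
\mathbf 1_{\mathcal A_B}\,\delta_j^2\le\frac{\big|z^j_u(t_j)-\omega(\chi_j(c_e))z^j_v(t_j)\big|^2}{4P^u_j(t_j)} .
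\]
Since $t_j$ has distribution $P^u_j$, the right-hand side has expectation at most $\Delta_{e,j}/4$.
\end{proof}

\begin{lemma}\label{lem:stage2}
Conditioned on Stage~1, the equation $e$ is satisfied with probability at least
\[
\prod_B\max\big\{0,\ 1-35\|(M\delta)_B\|\big\}.
\]
\end{lemma}
\begin{proof}
The real vector $\gamma=\theta(u)-\theta(v)-\delta$ is congruent to $\bchi(c_e)$, so $\kappa=M\gamma$ lies in $\Z^d$. Also $M\theta(u)-M\theta(v)-\kappa=M\delta$. By Lemma~\ref{lem:round} and the independence of the seeds, $\nu(u)-\nu(v)=\kappa$ holds with at least the stated probability. In that case $\bchi(\phi(u)-\phi(v))\equiv M^{-1}\kappa=\gamma\equiv\bchi(c_e)$, and $\bchi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
The lower bound on $\eps$ is Lemma~\ref{lem:easy}. Run \Assign\ with $s=d$, so that there is a single block with event $\mathcal A$. The running time follows from Theorem~\ref{thm:sample} and Lemmas~\ref{lem:group} and~\ref{lem:round}. Put $D_e=\sum_j\Delta_{e,j}$. By Lemmas~\ref{lem:stage1} and~\ref{lem:stage2}, inequality~\eqref{eq:band} and Cauchy--Schwarz, $e$ is violated with probability at most
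\[
\PP[\text{not }\mathcal A]+35\,\E\big[\mathbf 1_{\mathcal A}\|M\delta\|\big]\le10\sqrt{D_e}+35\sqrt{12\cdot D_e/4}\le71\sqrt{D_e}.
\]
For optimal embeddings $\sum_eb_eD_e\le d\sigma$. By concavity of the square root, $\eps\le71\sqrt{d\sigma}\le101\sqrt{\sigma\log_2k}$.
\end{proof}

\begin{remark}
The vertex weights in Lemma~\ref{lem:easy} cannot be fixed to the degrees. Let $k$ be prime. For each $c\ne0$ take two new variables and the equations $x_u-x_v=0$ and $x_u-x_v=c$, all of equal weight. Then $\eps=1/2$. For the character $a\mapsto ja/k$ with $j\neq0$, the pair with $jc\equiv1$ gives the normalised Laplacian the eigenvalue $1-\cos(\pi/k)$. So all $k$ normalised Hermitian Laplacians have smallest eigenvalue $O(1/k^2)$. This persists if the pairs are joined by equations of sufficiently small weight.
\end{remark}

\section{Sparsification for product distributions}\label{sec:sample}

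In this section we prove Theorem~\ref{thm:sample}. Classical correlated sampling is efficient for distributions of small support, but a product distribution has exponentially large support. We therefore multiply the factors together along a binary tree, and after each multiplication we replace the product by a random measure of small support. This outline resembles divide-and-conquer sequential Monte Carlo~\cite{LJN17}. The new ingredient is a sparsification step that increases the squared Hellinger distance between any two inputs by a factor of only $1+1/h$, where $h$ is the height of the tree.

By adding one-point sets we may assume $d=2^h$ with $h\ge1$. Put $W=2\pi\sqrt h$ and $s_0=\ln(2d)$, and define
\[
g(s)=\begin{cases}\sqrt{2/W}\,\sin\big(\pi(s-s_0)/W\big)&s_0\le s\le s_0+W,\\0&\text{otherwise,}\end{cases}
\qquad G(t)=\frac{g(\ln t)^2}{t}\quad(t>0).
\]
Then $\|g\|_2=1$ and $\|g'\|_2^2=\pi^2/W^2=1/(4h)$. Moreover,
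\begin{equation}\label{eq:G}
\int_0^\infty G(t)\,dt=1,\qquad0\le G\le\frac1{2d},\qquad G(t)=0\ \text{ for }t>T:=2d\,\mathrm e^W=d^{1+o(1)}.
\end{equation}

By a \emph{measure} on a countable set $\Omega$ we mean a finitely supported function $p:\Omega\to\R_{\ge0}$, and $|p|$ denotes its total mass.

\begin{definition}
Attach to each $a\in\Omega$ an independent Poisson process $t_{a,1}<t_{a,2}<\cdots$ of rate $1$ on $(0,\infty)$. The \emph{sparsification} of a measure $p$ is the measure on $\Omega\times\mathbb N$ given by
\[
\widehat p(a,i)=G\big(t_{a,i}/p(a)\big)\quad\text{if }p(a)>0,\qquad\widehat p(a,i)=0\quad\text{otherwise}.
\]
\end{definition}

\begin{lemma}\label{lem:sparse}
Let $p,q$ be measures on $\Omega$, sparsified with the same Poisson processes.
\begin{enumerate}
\item $\E|\widehat p|=|p|$ and $\E|\widehat p|^2\le|p|^2+|p|/(2d)$. The support of $\widehat p$ lies in the set $\{(a,i):t_{a,i}\le Tp(a)\}$, whose expected size is $T|p|$.
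\item The law of $|\widehat p|$ depends only on $|p|$. If $|p|>0$, then $\E\big[\sum_i\widehat p(a,i)\ \big|\ |\widehat p|\big]=|\widehat p|\cdot p(a)/|p|$.
\item $\E\big\|\sqrt{\widehat p}-\sqrt{\widehat q}\big\|^2\le(1+1/h)\big\|\sqrt p-\sqrt q\big\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $a$ with $p(a)>0$, the points $t_{a,i}/p(a)$ form a Poisson process of rate $p(a)$. Their union over $a$ is a Poisson process of rate $|p|$, whose points carry independent marks $a$ with distribution $p/|p|$. The mass $|\widehat p|$ is the sum of $G$ over this process and does not depend on the marks. This proves the second claim. By Campbell's formulae the sum has mean $|p|\int G$ and variance $|p|\int G^2$, so the first claim follows from~\eqref{eq:G}.

For the third claim fix $a$, and write $x=p(a)$ and $y=q(a)$. If $xy=0$, the expected contribution of $a$ to the left-hand side is $x+y=(\sqrt x-\sqrt y)^2$. Otherwise let $r=\ln(x/y)$. Since $\sqrt{G(t/x)}=\sqrt{x/t}\;g(\ln t-\ln x)$, the expected contribution is
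\begin{align*}
\int_0^\infty\Big(\sqrt{G(t/x)}-\sqrt{G(t/y)}\Big)^2dt
&=x+y-2\sqrt{xy}\int_\R g(s)g(s+r)\,ds\\
&=(\sqrt x-\sqrt y)^2+\sqrt{xy}\,\|g(\cdot+r)-g\|_2^2\\
&\le(\sqrt x-\sqrt y)^2+\sqrt{xy}\,\frac{r^2}{4h}.
\end{align*}
The last line uses $\|g(\cdot+r)-g\|_2\le|r|\,\|g'\|_2$. Finally, $(\sqrt x-\sqrt y)^2=4\sqrt{xy}\sinh^2(r/4)\ge\sqrt{xy}\,r^2/4$. Summing over $a$ completes the proof.
\end{proof}

Now take the complete binary tree with leaves $1,\dots,d$. Leaf $j$ carries the measure $P_j$ on $\Omega_j$. If the children of a node carry measures $p'$ on $\Omega'$ and $p''$ on $\Omega''$, then the node carries the sparsification of $p'\otimes p''$, a measure on $\Omega'\times\Omega''\times\mathbb N$. Different nodes use independent Poisson processes. Deleting the indices in $\mathbb N$ from an element at a node leaves its \emph{label}, which lies in the product of the sets $\Omega_j$ below that node.

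\begin{lemma}\label{lem:tree}
Let $p$ and $q$ be the measures at the root for the lists $P$ and $Q$, built with the same Poisson processes. Let $X=|p|$, and let $Y(\tau)$ be the mass of $p$ on the elements with label $\tau$. Then:
\begin{enumerate}
\item $\E X=1$ and $\E X^2\le2$;
\item $\E[F(X)Y(\tau)]=\E[F(X)X]\cdot\prod_jP_j(\tau_j)$ for every bounded measurable function $F$;
\item $\E\|\sqrt p-\sqrt q\|^2\le\mathrm e\sum_j\|\sqrt{P_j}-\sqrt{Q_j}\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define the same quantities at every node and argue from the leaves upwards. Primes refer to the two children of a node, which are independent.

By the first part of Lemma~\ref{lem:sparse}, $\E X=\E X'\,\E X''=1$. In particular all second moments are at least $1$, and so
\[
\E X^2\le\E X'^2\,\E X''^2+\frac1{2d}\le\Big(1+\frac1{2d}\Big)\E X'^2\,\E X''^2 .
\]
There are $d-1$ internal nodes, so $\E X^2\le\mathrm e^{1/2}<2$ at the root.

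The second claim is trivial at a leaf. At an internal node write $\tau=(\tau',\tau'')$. By the second part of Lemma~\ref{lem:sparse} there is a bounded function $\Psi$, depending only on $F$, such that
\[
\E[F(X)Y(\tau)\mid p',p'']=\Psi(X'X'')\,Y'(\tau')\,Y''(\tau'') .
\]
Summing over $\tau$ gives $\E[F(X)X]=\E[\Psi(X'X'')X'X'']$. The claim follows by taking expectations in the display and applying the induction hypothesis to each child in turn.

For the third claim put $H=\E\|\sqrt p-\sqrt q\|^2$ and $A=\E\langle\sqrt p,\sqrt q\rangle$. The expected masses are $1$, so $H=2-2A$ and $0\le A\le1$. Before sparsification, the expected squared distance at a node is $2-2A'A''\le H'+H''$. The third part of Lemma~\ref{lem:sparse} gives $H\le(1+1/h)(H'+H'')$, and $(1+1/h)^h\le\mathrm e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The algorithm performs independent trials, each with its own part of the seed. A trial builds the root measure $p$. It then takes a fresh Poisson process $(t_{a,i})_i$ of rate $1$ for every element $a$ at the root, gives every pair $(a,i)$ an independent uniform priority, and forms the set
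\[
S_P=\{(a,i):t_{a,i}\le p(a)\}.
\]
If $S_P$ is empty, the next trial starts. Otherwise the algorithm takes the pair $(a,i)\in S_P$ of lowest priority and returns the label of $a$.

Given $p$, the trial selects $a$ with probability $(1-\mathrm e^{-X})p(a)/X$. By the second part of Lemma~\ref{lem:tree}, it returns $\tau$ with probability $\E[1-\mathrm e^{-X}]\prod_jP_j(\tau_j)$. Hence the output has the required distribution. By Cauchy--Schwarz, a trial succeeds with probability
\[
\E\big[1-\mathrm e^{-X}\big]\ge\E\Big[\frac X{1+X}\Big]\ge\frac{(\E X)^2}{\E[X(1+X)]}\ge\frac13 .
\]

Next let $H=\E\|\sqrt p-\sqrt q\|^2$ at the root. In one trial, the expected size of the symmetric difference of $S_P$ and $S_Q$ is $\E\|p-q\|_1$. Therefore
\[
\PP[S_P\ne S_Q]\le\E\|p-q\|_1\le\sqrt H\cdot\Big(\E\big\|\sqrt p+\sqrt q\big\|^2\Big)^{1/2}\le2\sqrt H .
\]
The outputs agree if $S_P=S_Q$ in the first trial in which $S_P\cup S_Q$ is non-empty. So they differ with probability at most $2\sqrt H/(1/3)=6\sqrt H$. The stated bound follows from Lemma~\ref{lem:tree} and $6\sqrt{\mathrm e}<10$.

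Finally, the expected support size at any node is at most $\max\{N,T\}$. By independence, an internal node examines at most $\max\{N,T\}^2$ pairs in expectation. For each pair $a$ it reads the Poisson process only up to the first point beyond $T\cdot(p'\otimes p'')(a)$, which takes $T$ further steps in total in expectation. A trial thus makes $O(d\max\{N,T\}^2)$ accesses to the seed in expectation, each addressed by $O(d)$ integers. The expected number of trials is at most $3$, and Wald's identity bounds the total time.
\end{proof}

\section{Algorithm for \maxlin}\label{sec:algo}

It remains to compute the embeddings. Since $\eps$ may be very small, we need a multiplicative approximation of $\sigma(\chi,w)$. We obtain one from an inverse power method in which the vertices that receive short vectors are repeatedly given more weight. The analysis follows the pattern of width-independent solvers for positive SDPs~\cite{ALO16,JLT20}, and we include it in full. It uses two known results.
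\begin{itemize}
\item \emph{Laplacian solver}~\cite[Theorem~1.1]{KLP16}. Let $K$ be a positive definite, diagonally dominant Hermitian matrix with $O(m)$ non-zero entries. Given $f$, a vector $x$ with $\|x-K^{-1}f\|_K\le\beta\|K^{-1}f\|_K$ can be found in time $m\operatorname{polylog}(m)\log(1/\beta)$. Since residuals can be checked, we may assume that the solver never errs and count its expected time.
\item \emph{Lieb--Thirring inequality}~\cite{LT76}. If $A,D\succeq0$ and $p\ge1$, then $\tr\big((DAD)^p\big)\le\tr(A^pD^{2p})$.
\end{itemize}

\begin{lemma}\label{lem:embed}
Let $\chi$ be a character, let $w\ge0$ satisfy $\sum_ew_e\le1$, and let $0<\tau\le1/2$. In expected time $m\operatorname{polylog}(mk/\tau)$ one can compute an embedding of dimension $\operatorname{polylog}(n/\tau)$ with
\[
\E\sum_ew_e\Delta_e\le31\big(\sigma(\chi,w)+\tau\big).
\]
\end{lemma}
\begin{proof}
Put $K=L_{\chi,w}+(\tau/n)I$ and $\bar\sigma=\sigma(\chi,w)+\tau\le5$. Let $p$ be the least even integer with $p\ge\log_2n$. For a positive vector $y\in\R^V$ with sum $|y|$, define
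\[
Y=\diag(y),\qquad A=Y^{1/2}K^{-1}Y^{1/2},\qquad\Phi=\tr A^p,\qquad F=\sqrt{|y|/\Phi}\;Y^{-1/2}A^{p/2}.
\]
We have $Y\preceq\lambda_{\max}(A)K$. Taking the trace against the Gram matrix of an optimal embedding gives
\begin{equation}\label{eq:dual}
|y|\le\lambda_{\max}(A)\,\bar\sigma\le\Phi^{1/p}\bar\sigma .
\end{equation}
By H\"older's inequality $\tr A^{p-1}\le n^{1/p}\Phi^{1-1/p}\le2\Phi^{1-1/p}$. So $F$ and its rows $F_v$ satisfy
\begin{equation}\label{eq:F}
\tr(F^*KF)=\frac{|y|}\Phi\tr A^{p-1}\le2\bar\sigma,\qquad\|F_v\|^2=\frac{|y|\,(A^p)_{vv}}{\Phi\,y_v}.
\end{equation}

\emph{The algorithm.} Start with $y=\mathbf 1$, and perform $2J$ rounds, where $J=\lceil p\log_2(100n/\tau^2)\rceil$. In each round compute a matrix $Z$ with $r=O(\log(n/\tau))$ columns such that
\begin{equation}\label{eq:Z}
\tr(Z^*KZ)\le3\bar\sigma,\qquad\|Z_v\|^2\ge\tfrac23\|F_v\|^2\quad\text{for all }v .
\end{equation}
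Then multiply $y_v$ by $2^{1/p}$ for every $v$ in $S=\{v:\|Z_v\|^2<2/9\}$. At the end, concatenate the $2J$ rows $Z_v$ of each vertex and normalise the result. A zero vector is replaced by any unit vector.

\emph{Computing $Z$.} Let $R$ be a fresh $n\times r$ matrix of independent standard Gaussians, and put
\[
Z=\sqrt{|y|}\;Y^{-1/2}A^{p/2}R\,\big/\,\|A^{p/2}R\|_{\mathrm F}.
\]
By the Gaussian tail bound behind the Johnson--Lindenstrauss lemma, the following holds in all rounds with probability at least $1-\tau$. Multiplication by $R/\sqrt r$ changes the squared norm of every row of $I$, of $A^{p/2}$ and of $K^{1/2}Y^{-1/2}A^{p/2}$ by a factor in $[0.9,1.1]$. Together with~\eqref{eq:F}, this gives~\eqref{eq:Z} with the better constants $22/9$ and $9/11$.

Computing $A^{p/2}R$ takes $pr/2$ solves in $K$. In every round $1\le y_v\le2^{2J/p}$, so the eigenvalues of $K$, $Y$ and $A$ lie in $[1/\Lambda,\Lambda]$ for some $\Lambda=\operatorname{poly}(n/\tau)$. Solves of accuracy $\beta\le1$ then perturb $A^{p/2}R$ by at most $\beta\Lambda^{O(p)}$ in Frobenius norm. Every row of $A^{p/2}$ has norm at least $\Lambda^{-p}$, and $\bar\sigma\ge\tau$. Hence some $\beta=\Lambda^{-O(p)}$ preserves~\eqref{eq:Z}. Since $\log(1/\beta)=O(\log^2(n/\tau))$, the running time is as claimed.

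\emph{Analysis.} Assume~\eqref{eq:Z} holds in all rounds. Consider a round that changes $y,\Phi$ to $y',\Phi'$, and put $\eta=\sum_{v\in S}y_v/|y|$. The new matrix $A$ is $DAD$, where $D$ is diagonal and $D^{2p}$ has entries $2$ on $S$ and $1$ elsewhere. For $v\in S$ we have $\|F_v\|^2\le1/3$. So the Lieb--Thirring inequality and~\eqref{eq:F} give
\[
\Phi'\le\Phi+\sum_{v\in S}(A^p)_{vv}\le(1+\eta/3)\Phi\le2^{\eta/2}\Phi .
\]
On the other hand, $|y'|/|y|=1+(2^{1/p}-1)\eta\ge2^{\eta/p}$ by convexity. Hence $\Phi^{1/p}/\sqrt{|y|}$ never increases. Initially $|y|=n$ and $\Phi^{1/p}\le2n/\tau$. With~\eqref{eq:dual}, we obtain at all times
\[
|y|\le\bar\sigma\,\frac{2n}\tau\sqrt{|y|/n},\qquad\text{and so}\qquad|y|\le100n/\tau^2 .
\]
Each vertex therefore belongs to $S$ in at most $J$ of the $2J$ rounds.

Divide the concatenated rows by $\sqrt{2J}$. They then have squared norm at least $1/9$, and their quadratic form in $L_{\chi,w}$ is at most $3\bar\sigma$. By~\eqref{eq:normalise}, the normalised vectors satisfy $\sum_ew_e\Delta_e\le27\bar\sigma$. The event that~\eqref{eq:Z} fails adds at most $4\tau$ to the expectation.
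\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:main}]
Propagating values along a spanning forest finds an assignment of value $1$ if there is one. Otherwise $\eps\ge b_{\min}$. Apply Lemma~\ref{lem:embed} to each $\chi_j$ with $w=b$ and $\tau=b_{\min}/2$. By Lemma~\ref{lem:easy}, $\E\sum_eb_e\Delta_{e,j}\le155\eps$ for every $j$. By Theorem~\ref{thm:cheeger} and Jensen's inequality, \Assign\ with $s=d$ violates expected weight at most $71\sqrt{155\,d\eps}=O(\sqrt{\eps\log k})$. Both steps take expected time $\Otil(m)$.
\end{proof}

\section{Algorithm for \maxlin\ when $\eps\log k$ is large}\label{sec:large}

The first bound says nothing once $\eps\log k$ exceeds a constant. In this range we run \Assign\ with blocks of length about $1/\eps$ and lose a constant factor for each block. This works for an equation whose cost is small in all the embeddings at once.

\begin{lemma}\label{lem:blocks}
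If $s\ge2$ and $\max_j\Delta_{e,j}\le10^{-6}/s$, then \Assign\ with block length $s$ satisfies $e$ with probability at least $4^{-\lceil d/s\rceil}$.
\end{lemma}
\begin{proof}
Every block has $\sum_{j\in B}\Delta_{e,j}\le10^{-6}$. By Lemma~\ref{lem:stage1} and Markov's inequality, $\|\delta_B\|^2\le10^{-6}$ with probability at least $1-1/100-1/4\ge1/2$. These events are independent for different blocks. Suppose they all hold. Each $B^+$ meets at most three blocks, so~\eqref{eq:band} gives $\|(M\delta)_B\|\le0.006$. Every factor in Lemma~\ref{lem:stage2} is then at least $1/2$.
\end{proof}

Embeddings that are computed separately may be costly on different equations. An optimal assignment, in contrast, violates the same equations for every character. We exploit this by letting each equation shift its weight towards the characters that serve it worst, using multiplicative weights~\cite{FS97}.

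\begin{lemma}\label{lem:uniform}
In expected time $\Otil(m)$ one can compute embeddings $z^1,\dots,z^d$ of dimension $\operatorname{polylog}(mk)$ with
\[
\E\sum_eb_e\max_j\Delta_{e,j}=O(\eps+1/d).
\]
\end{lemma}
\begin{proof}
We perform $J=d\lceil\log_2d\rceil$ rounds, and write $\Delta^t_{e,j}$ for the costs in round $t$. In round $t$, each equation $e$ holds the distribution $\rho^t_e$ on $\{1,\dots,d\}$ with $\rho^t_e(j)$ proportional to $\prod_{t'<t}(1+\Delta^{t'}_{e,j}/4)$. For each $j$ we apply Lemma~\ref{lem:embed} to $\chi_j$ with weights $b_e\rho^t_e(j)$ and $\tau=1/d^2$.

Put $a^t_e=\sum_j\rho^t_e(j)\Delta^t_{e,j}$. The $d$ weights of an equation $e$ sum to $b_e$. So Lemma~\ref{lem:easy}, applied with one optimal assignment for all $j$, gives
\[
\E\sum_eb_ea^t_e\le31(4\eps+1/d).
\]
Since $2^x\le1+x\le\mathrm e^x$ on $[0,1]$, for every $e$ and $j$ we have
\[
2^{\sum_t\Delta^t_{e,j}/4}\le\sum_{j'}\prod_t\big(1+\Delta^t_{e,j'}/4\big)=d\prod_t\big(1+a^t_e/4\big)\le d\exp\Big(\sum_ta^t_e/4\Big).
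\]
Taking logarithms,
\[
\max_j\frac1J\sum_t\Delta^t_{e,j}\le\frac4d+\frac2J\sum_ta^t_e .
\]
Let $z^j$ be the concatenation of the $J$ embeddings for $\chi_j$, divided by $\sqrt J$. Its costs are the averages on the left, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:main}]
Compute the embeddings of Lemma~\ref{lem:uniform}, and put
\[
\mu=\frac1d+2\sum_eb_e\max_j\Delta_{e,j}.
\]
The equations with $\max_j\Delta_{e,j}\le\mu$ have total weight at least $1/2$. If $\mu\le10^{-6}/2$, run \Assign\ with $s=\lfloor10^{-6}/\mu\rfloor$. By Lemma~\ref{lem:blocks} the expected value is at least $\frac12\cdot4^{-\lceil d/s\rceil}$. Otherwise take a uniformly random assignment, whose expected value is $1/k\ge2^{-d}$.

In both cases the expected value, given the embeddings, is at least $\frac18\exp(-C'd\mu)$ for an absolute constant $C'$. Since $\E[d\mu]=O(\eps\log k+1)$, Jensen's inequality gives expected value $\Omega(k^{-O(\eps)})$. The expected time is $\Otil(m)$. The algorithm of Theorem~\ref{thm:main} returns the better of this assignment and the one from Section~\ref{sec:algo}.
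\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is optimal up to the constant $C$ and the polylogarithmic factors in the running time, and we have not tried to reduce either. In particular, we do not reach the sharp exponent $\eps/(2-\eps)$ that~\cite{CMM06} obtain in time polynomial in $k$. It would be interesting to obtain it in $\Otil(m)$ time.

Our proof uses the commutativity of $\Gamma$ through Lemma~\ref{lem:group}. For a non-abelian group, one-dimensional representations do not separate the elements, and we do not know whether a running time polylogarithmic in the order of the group is possible. Finally, Theorem~\ref{thm:sample} and Lemma~\ref{lem:round} make no reference to linear equations, and may be useful for the replicable estimation problems studied in~\cite{HIK24}.

\end{document}
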